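\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Pl}{Pl}
\def\m{\mathfrak m}
\def\rr{\mathcal R}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\G{\mathcal G}
\def\J{\mathcal J}
\def\LL{\mathcal L}
\def\PP{\mathcal P}
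\def\Q{\mathcal Q}
\def\OO{\mathcal O}

\title[Rees Algebras of Projective Schemes]{The Equations of Rees Algebras of Projective Schemes with Arbitrary Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the defining equations of the Rees algebra of the ideal of an arbitrary projective scheme, embedded by a sufficiently ample line bundle in characteristic zero. The ideal is always of fiber type. Apart from the linear syzygies and explicit Pl\"ucker quadrics, the minimal equations are the global sections of sheaves that record the Rees equations of the singularities. We deduce that the relation type and the normality of the Rees algebra are decided locally.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal of a polynomial ring $R$, generated by a vector space $V$ of forms of one degree. The Rees algebra $\rr(I)=R[It]$ is a quotient of $S=R\otimes T$, where $T=\Sym V$, and one would like to know the generators of the kernel $\J$. Two kinds of equations are always present. The syzygies of $I$ give the ideal $\LL$ of the symmetric algebra, and the algebraic relations among the forms in $V$ give the ideal $\Q\subset T$ of the special fiber ring. If $\J=\LL+\Q S$, then $I$ is said to be of \textit{fiber type}.

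Explicit answers have mostly depended on a structure theorem for $I$. Under the condition $G_d$, the equations are known for linearly presented perfect ideals of height two \cite{MU} and for linearly presented Gorenstein ideals of height three \cite{Morey,KPU}. Weaver \cite{Weaver} treated ideals of the second kind with $d+1$ generators in a $d$-dimensional hypersurface ring. He found that the singularity of the ring forces a chain of new equations, whose degrees grow with its multiplicity. The equations are also known for rational normal scrolls \cite{CHV,Sammartano} and for the $2\times2$ minors of a generic matrix \cite{BCV,HPPRS}. Without a structure theorem, Eisenbud, Huneke and Ulrich \cite{EHU} proved fiber type for ideals of finite colength whose resolution is linear for half of its length.

We consider the ideal of an \textit{arbitrary} projective scheme $Z$, which may be singular, reducible and nonreduced. Our only hypothesis is that the embedding line bundle $L$ is sufficiently ample. In that case the ideal is generated by quadrics, whatever the singularities are \cite{Mumford,Green,SS}. The Rees algebra cannot be so indifferent to singularities, since it localizes to the Rees algebras of the affine pieces of $Z$, and these may require equations of any degree. For $q\ge2$, the local equations of degree $q$, taken modulo those of lower degree, form a coherent sheaf $\E_q$ on $Z$ that does not depend on the embedding. Our objective is to show that these sheaves account for all but the simplest equations, and that each of their sections is realized by a relation among the quadrics. We prove the following as Theorem \ref{main}.

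\begin{theorem}\label{intro}
Let $Z$ be a projective scheme over an algebraically closed field of characteristic zero. There is a very ample line bundle $H$ such that, for every sufficiently ample line bundle $L$, the ideal $I$ of $Z$ in the embedding by $H^0(Z,L)$ has the following properties.
\begin{enumerate}[(a)]
\item $I$ is generated by quadrics, is linearly presented, and is of fiber type.
\item Let $\PP\subset\Q_2$ be the span of the Pl\"ucker relations of the $2\times4$ matrices of linear forms $(s_ia_j)$, with $s_i\in H^0(H)$ and $a_j\in H^0(L\otimes H^{-1})$. Dehomogenization induces isomorphisms
$$\Q_2/\PP\cong H^0(Z,\E_2\otimes L^4),\qquad \Q_q/T_1\Q_{q-1}\cong H^0(Z,\E_q\otimes L^{2q})\quad\text{for }q\ge3.$$
\end{enumerate}
\end{theorem}

This describes a minimal generating set of $\J$. For instance, a height three Gorenstein singularity of the kind studied in \cite{Morey} contributes exactly one equation, whatever the global geometry of $Z$. The theorem is asymptotic, and we do not give an effective bound on $L$. Some positivity is needed, since the $2\times 2$ minors of a generic $3\times4$ matrix define a smooth variety and satisfy minimal cubic relations \cite{BCV}.

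The proof begins with an affine model of the problem, in which $H^0(Z,L)$ is replaced by the whole coordinate ring of an affine open set. In this model one variable can be factored out, and the ideal becomes the square of a maximal ideal. We then compare the Jacobian dual with the matrix obtained by deleting one row, an idea taken from \cite{BM,Weaver}. Next we transfer the result to $Z$, one bidegree at a time, by Fujita vanishing on symmetric products; this tool is applied to secant varieties in \cite{CLPS}. The remaining difficulty is that there are infinitely many bidegrees and the number of variables grows with $L$. We overcome it by bounding the Koszul homology of the associated graded ring independently of $L$, in the spirit of the geometric technique of \cite{Weyman}.

The paper is arranged as follows. Section \ref{prelim} constructs the sheaves $\E_q$ and collects facts on the square of a maximal ideal. Section \ref{affine} solves the affine model, and Section \ref{transfer} passes to projective schemes in bounded degrees. Section \ref{mainsec} proves the main result and gives its consequences.

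\section{Preliminaries}\label{prelim}

Throughout, $k$ is an algebraically closed field of characteristic zero and $Z$ is a nonempty projective $k$-scheme of dimension $n$. A statement holds for \textit{sufficiently ample} $L$, written $L\gg0$, if there is an ample $L_0$ such that it holds whenever $L\otimes L_0^{-1}$ is nef. Finitely many such statements hold simultaneously for $L\gg0$.

\subsection{Local Equations of Rees Algebras}

For an ideal $J$ of a ring $P$, let $\A(J)$ be the kernel of $\Sym(J)\to\rr(J)$. For $q\ge2$, the module of \textit{effective relations} \cite{PV1} is
$$E_q(P,J)=\A(J)_q/\Sym_1(J)\cdot\A(J)_{q-1}.$$
The \textit{relation type} $\rt(J)$ is the least $r\ge1$ such that $E_q(P,J)=0$ for all $q>r$. The module $E_q$ is functorial in the pair $(P,J)$ and commutes with flat base change and filtered colimits. It is annihilated by $J$. Indeed, multiplication by $f\in J$ on $\Sym_q(J)$ is the natural map to $\Sym_{q-1}(J)$, followed by multiplication by $f\in\Sym_1(J)$.

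Planas-Vilanova \cite{PV2} showed that the relation type of an affine algebra is independent of its presentation. We need a functorial form of this fact.

\begin{lemma}\label{functor}
Let $A=P/J$, where $P$ is a polynomial ring over $k$ in possibly infinitely many variables, and let $q\ge2$.
\begin{enumerate}[(a)]
\item The $A$-module $E_q(A)=E_q(P,J)$ depends only on $A$ and is functorial in $A$. The map $E_q(\phi)$ attached to $\phi:A\to A'$ is induced by any lift of $\phi$ to presentations.
\item $E_q(A_f)=E_q(A)_f$ for $f\in A$.
\item Suppose that $P$ and $J$ are graded. For $\phi:A\to A'$ and $u\in A'$, define $\phi_u(a)=u^{\deg a}\phi(a)$ on homogeneous elements. Then $E_q(\phi_u)=u^wE_q(\phi)$ on the component of $E_q(A)$ of internal degree $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $E_q(P,J)\to E_q(P[v],(J,v))$ is bijective for a new variable $v$. It is injective because $v\mapsto0$ is a retraction. Next,
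$$\rr((J,v))=\rr(J)[v,T_v]/(v\cdot ft-fT_v: f\in J).$$
To see this, note that the relations identify $J^at^av^{b+1}T_v^c$ with its image in $J^{a-1}t^{a-1}v^bT_v^{c+1}$. Give $T_v$ degree one in both $t$ and $v$. What remains in $t$-degree $i$ and $v$-degree $j$ is $J^{\max(i-j,0)}$, which is the coefficient of $v^j$ in $(J,v)^i$. So the only new equations are linear. As $v$ annihilates $E_q(P[v],(J,v))$, the map is surjective. By passing to a colimit, we may adjoin any set of variables.

Now let $A'=P'/J'$, and let $J''$ be the kernel of the map $P''=P'\otimes P\to A'$ given by $\phi$. If $\tilde\phi:P\to P'$ is a lift of $\phi$, then $J''$ is generated by $J'$ and the elements $y-\tilde\phi(y)$, where $y$ runs over the variables of $P$. Hence $P'\to P''$ induces an isomorphism on $E_q$. The retraction $P''\to P'$ given by $\tilde\phi$ induces its inverse. Since $\tilde\phi$ is the composite $P\to P''\to P'$, its effect on $E_q$ does not depend on the choice of lift. This proves (a).

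For (b), present $A_f$ as $P[y]/(J,yf-1)$, and observe that $P[y]_f=P_f[v]$ with $v=yf-1$. For (c), lift $u$ to $\tilde u\in P'$ and use the lift $a\mapsto\tilde u^{\deg a}\tilde\phi(a)$ of $\phi_u$.
\end{proof}

\begin{definition}
Let $\E_q$ be the coherent sheaf on $Z$ whose sections over an affine open set $\Spec A$ are $E_q(A)$. Let $\rt(Z)$ be the least $r\ge1$ such that $\E_q=0$ for all $q>r$. It is finite, because $Z$ has a finite affine cover.
\end{definition}

\begin{lemma}\label{rho}
There is an integer $\rho\ge0$, depending only on $Z$, with the following property. Let $\Spec A\subset Z$ be an affine open set, with $A=P/J$ for a polynomial ring $P$ in finitely many variables. Then the Koszul homology of $\gr_J(P)$, with respect to any finite generating set of $J/J^2$, satisfies $(H_i)_q=0$ for $q>i+\rho$.
\end{lemma}

\begin{proof}
The Koszul homology is finitely generated and is annihilated by all elements of positive degree. So the maximum of $q-i$ over the nonzero $(H_i)_q$ is finite. It is unchanged by adding a redundant generator, which tensors the homology with an exterior algebra on one element with $i=q=1$. It is also unchanged on replacing $(P,J)$ by $(P[v],(J,v))$, which adjoins a variable to $\gr_J(P)$. As in the proof of Lemma \ref{functor}, this number therefore depends only on $A$, and the number for $A_f$ is computed by localizing. Take the maximum over a finite affine cover of $Z$.
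\end{proof}

\subsection{The Square of the Maximal Ideal}

Let $\bar W$ be a vector space, let $\bar R=\Sym\bar W$, and let $\bar\m$ be its homogeneous maximal ideal. Put $\bar T=\Sym(\bar R_2)$, and write $T_h\in\bar T_1$ for the variable attached to $h\in\bar R_2$. Let $\bar\J\subset\bar R\otimes\bar T$ be the defining ideal of $\rr(\bar\m^2)$, and let $\bar\LL$ be the ideal generated by $\bar\J_{1,1}$. The first index is the degree in $\bar R$, and the second is the degree in $\bar T$.

\begin{theorem}[\cite{JPW,RR}]\label{jpw}
If $\dim\bar W<\infty$, then $\Tor_i^{\bar T}(\bigoplus_q\bar R_{2q+1},k)$ is the direct sum of the Schur modules $\mathbb S_\lambda\bar W$, where $\lambda$ runs over the self-conjugate partitions whose Durfee square has odd side $s$ and which satisfy $|\lambda|=2i+s$.
\end{theorem}

\begin{lemma}\label{square}
For $\bar W$ of any dimension, the following hold.
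\begin{enumerate}[(a)]
\item $\bar\J_{p,q}=\bar\LL_{p,q}$ for $p\ge1$.
\item If $\bar F$ is a graded free resolution of $\bar\m^2$, then $H_1(\bar F^{\otimes q})$ vanishes in degrees greater than $2q+1$.
\item Put $\ell_g(a,b)=aT_{gb}-bT_{ga}$ for $g,a,b\in\bar W$. The kernel of the Jacobian dual map $\beta:\bar T\otimes\bar\J_{1,1}\to\bar W\otimes\bar T$ is generated by the elements
$$T_{ga}\otimes\ell_g(b,c)-T_{gb}\otimes\ell_g(a,c)+T_{gc}\otimes\ell_g(a,b).$$
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements pass to filtered unions, so we may assume that $e=\dim\bar W$ is finite.

(a) Modulo $\bar\LL$, the product $a_1\cdots a_pT_{b_1c_1}\cdots T_{b_qc_q}$ is unchanged when $a_1$ is exchanged with any other letter. Hence it is symmetric in all $p+2q$ letters. This gives an inverse to the map from $(\bar R\otimes\bar T/\bar\LL)_{p,q}$ to $\bar R_{p+2q}$.

(b) We use a standard argument \cite{GLP,KPU2}. Take $\bar F$ minimal, hence linear, and put $C=\bar F^{\otimes q}$. Then $C_i$ is generated in degree $2q+i$, and $H_i(C)$ has finite length for $i\ge1$. The two spectral sequences for the local cohomology of $C$ give $H_1(C)\cong H_{e+1}(H^e_{\bar\m}(C))$. The module $H^e_{\bar\m}(C_{e+1})$ vanishes in degrees greater than $2q+1$.

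(c) By (a), $\beta$ is a minimal presentation of $\bigoplus_q\bar R_{2q+1}$. For $i=2$, the only partition in Theorem \ref{jpw} is $(3,1,1)$. So $\ker\beta$ is generated by its linear part. This part is an irreducible representation of $\mathrm{GL}(\bar W)$ if $e\ge3$, and is zero otherwise. The displayed elements lie in it and span a subrepresentation, which is nonzero when $e\ge3$.
\end{proof}

\section{Ideals of Affine Algebras}\label{affine}

We begin with a construction that covers both the projective problem and its affine model.

\begin{setting}\label{setting}
Let $B$ be a graded commutative $k$-algebra with $B_0=k$. Put $W=B_1$ and $R=\Sym W$, and write $x_a\in R_1$ for the variable attached to $a\in W$. Let
$$V=\ker(R_2\to B_2),\qquad I=VR,\qquad T=\Sym V,\qquad S=R\otimes T.$$
Set $S_{p,q}=R_p\otimes T_q$. The defining ideal $\J$ of $\rr(I)$ has components $\J_{p,q}=\ker(S_{p,q}\to R_{p+2q})$. Put $\Q_q=\J_{0,q}$, and let $\LL$ be the ideal generated by $\J_{1,1}$. It defines $\Sym(I)$ when $I$ is linearly presented. All of these objects are functorial in $B$.

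We use two kinds of algebras. For a line bundle $L$ on $Z$ and for a nonzero $k$-algebra $A$, let
$$B(Z,L)=k\oplus\bigoplus_{i\ge1}H^0(Z,L^i),\qquad B(A)=k\oplus\tau A[\tau].$$
A trivialization of $L$ on an open set $\Spec A\subset Z$ gives a homomorphism $B(Z,L)\to B(A)$.
\end{setting}

\begin{notation}
Let $s,s',a_1,\dots,a_4$ be elements of $A$. Alternatively, let $s,s'\in H^0(H)$ and $a_j\in H^0(L\otimes H^{-1})$, for a line bundle $H$. In both cases the minors $x_{sa_i}x_{s'a_j}-x_{sa_j}x_{s'a_i}$ belong to $V$. Write $\langle a_i,a_j\rangle\in T_1$ for the corresponding variables. The \textit{Pl\"ucker relation}
$$\Pl_{s,s'}(a_1,a_2,a_3,a_4)=\langle a_1,a_2\rangle\langle a_3,a_4\rangle-\langle a_1,a_3\rangle\langle a_2,a_4\rangle+\langle a_1,a_4\rangle\langle a_2,a_3\rangle$$
belongs to $\Q_2$.
\end{notation}

For the rest of this section $B=B(A)$, so that $W=A$. The variable $x_1$ is the one attached to the identity of $A$. We use the notation of Lemma \ref{square} with $\bar W=A/k$, so that $\bar R=R/(x_1)$.

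\begin{lemma}\label{reduce}
We have $R/I=B$. Reduction modulo $x_1$ gives isomorphisms $V\cong\bar R_2$, $I/x_1I\cong\bar\m^2$ and $\J_{1,1}\cong\bar\J_{1,1}$. Moreover, $S/\LL=\Sym(I)$.
\end{lemma}

\begin{proof}
The quadrics $x_ax_b-x_1x_{ab}$ lie in $V$. So $(R/I)_w$ is spanned by the elements $x_1^{w-1}x_a$ for $w\ge1$, and these map bijectively onto $B_w$. Hence $R/I=B$, and $x_1$ is a nonzerodivisor on $R/I$. The first two isomorphisms follow.

Since $x_1$ is a nonzerodivisor on $I$, the syzygy module $\J_{*,1}$ reduces modulo $x_1$ to $\bar\J_{*,1}$. The latter is generated in degree one, and $\J_{0,1}=0$. This gives the third isomorphism and shows that $\J_{1,1}$ generates $\J_{*,1}$.
\end{proof}

\begin{proposition}\label{torsion}
Let $\A_p=(\J/\LL)_{p,*}$, so that $\A_0=\Q$. The map $x_1:\A_p\to\A_{p+1}$ is surjective for $p\ge0$ and bijective for $p\ge1$. For $p=0$, its kernel is the ideal of $T$ generated by the relations $\Pl_{1,g}(1,a,b,c)$.
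\end{proposition}

\begin{proof}
Let $Q\in\J_{p+1,q}$. Its image modulo $x_1$ lies in $\bar\J_{p+1,q}=\bar\LL_{p+1,q}$. By Lemma \ref{reduce} we can write $Q=Q'+x_1Q''$ with $Q'\in\LL$. Since $R$ is a domain, $Q''\in\J$. This proves surjectivity.

Let $F$ be a graded free resolution of $I$. Then $\bar F=F/x_1F$ resolves $\bar\m^2$, and there is an exact sequence
$$H_1(\bar F^{\otimes q})\longrightarrow I^{\otimes q}(-1)\xrightarrow{\ x_1\ }I^{\otimes q}.$$
By Lemma \ref{square}(b), $x_1$ is injective on $I^{\otimes q}$ in degrees greater than $2q$. The same is true on the direct summand $\Sym_q(I)$. This proves injectivity for $p\ge1$.

For the last assertion take $(s,s')=(1,g)$, and put
$$\ell(a,b)=x_1\langle a,b\rangle-x_a\langle1,b\rangle+x_b\langle1,a\rangle.$$
This element lies in $\J_{1,1}$, being the expansion of a $3\times3$ determinant with a repeated row. Expanding the left side below, we find
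\begin{equation}\label{pluecker}
\langle1,a\rangle\ell(b,c)-\langle1,b\rangle\ell(a,c)+\langle1,c\rangle\ell(a,b)=x_1\Pl_{1,g}(1,a,b,c).
\end{equation}
So these Pl\"ucker relations lie in the kernel.

Conversely, suppose that $Q\in T$ and $x_1Q=\sum t_j\ell_j$, with $t_j\in T$ and $\ell_j\in\J_{1,1}$. Identify $T\otimes\J_{1,1}$ with $\bar T\otimes\bar\J_{1,1}$ by Lemma \ref{reduce}. Then $\sum t_j\otimes\ell_j\in\ker\beta$. Under this identification $\langle1,a\rangle$ becomes $-T_{\bar x_g\bar x_a}$, and $\ell(a,b)$ becomes $\ell_{\bar x_g}(\bar x_a,\bar x_b)$. So, up to sign, the generators in Lemma \ref{square}(c) are the left sides of \eqref{pluecker}, regarded as tensors. It follows that $x_1Q$ is a $T$-linear combination of the right sides of \eqref{pluecker}. Cancel $x_1$.
\end{proof}

Setting $\tau=1$ gives a homomorphism $B(A)\to A$. By Lemma \ref{functor} it induces maps $\varepsilon:\Q_q\to E_q(B(A))\to E_q(A)$ for $q\ge2$, and these are functorial in $A$.

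\begin{corollary}\label{local}
For $B=B(A)$ the following hold.
\begin{enumerate}[(a)]
\item $\J_{p,q}=\LL_{p,q}+R_p\Q_q$ for all $p$ and $q$.
\item The map $\varepsilon:\Q_q\to E_q(A)$ is surjective. Its kernel is $T_1\Q_{q-1}$ for $q\ge3$.
\item For $q=2$, the kernel contains every Pl\"ucker relation and is spanned by those of the form $\Pl_{1,g}(1,a,b,c)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from the surjectivity in Proposition \ref{torsion}.

Let $P=R/(x_1-1)$ and $J=IP$, so that $A=P/J$. Dehomogenizing a graded module amounts to taking the direct limit of its components along $x_1$. Therefore $\A(J)=\varinjlim\A_p$. By Proposition \ref{torsion}, this $T$-module is $\Q$ modulo the ideal generated by the quadrics $\Pl_{1,g}(1,a,b,c)$. Tensoring with $T/T_+$ gives (b) and the second claim of (c).

Finally, any Pl\"ucker relation is the image of a Pl\"ucker relation for a polynomial ring in six variables. As $E_2$ of a polynomial ring is zero, functoriality gives the first claim of (c).
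\end{proof}

\section{Passing to Projective Schemes}\label{transfer}

In this section we show that the spaces of Setting \ref{setting} are sections of coherent sheaves on symmetric products of $Z$. The important point is that these sheaves do not depend on $L$.

\begin{notation}
For $w\ge1$ let $Y_w=Z^w/\mathfrak S_w$, a projective scheme. An affine open set $U=\Spec A$ of $Z$ gives an affine open set $U_w=\Spec\,(A^{\otimes w})^{\mathfrak S_w}$ of $Y_w$, and $U_w\cap U'_w=(U\cap U')_w$.

Every finite set of points of $Z$ lies in an affine open set on which $L$ is trivial. For such sets $U$, the $U_w$ cover $Y_w$. Consequently $L^{\boxtimes w}$ descends to a line bundle $L_{(w)}$ on $Y_w$, whose transition functions are the tensors $u^{\otimes w}$, for $u$ a transition function of $L$. It is multiplicative in $L$, and it is ample or nef when $L$ is.

For positive integers $w_1,\dots,w_m$ with sum $w$, let $\mathscr B_{w_1,\dots,w_m}$ be the direct image of $\OO_{Z^m}$ under the finite map $Z^m\to Y_w$ given by $(z_i)\mapsto\sum w_iz_i$. The projection formula and the K\"unneth formula give
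\begin{equation}\label{sections}
\begin{aligned}
\mathscr B_{w_1,\dots,w_m}(U_w)&=B(A)_{w_1}\otimes\cdots\otimes B(A)_{w_m},\\
H^0(Y_w,\mathscr B_{w_1,\dots,w_m}\otimes L_{(w)})&=B(Z,L)_{w_1}\otimes\cdots\otimes B(Z,L)_{w_m}.
\end{aligned}
\end{equation}
If $L$ is trivialized on $U$, then restriction to $U_w$ is the map induced by $B(Z,L)\to B(A)$.
\end{notation}

\begin{definition}
An \textit{elementary map} of weight $w$ is a map between finite direct sums of spaces $B_{w_1}\otimes\cdots\otimes B_{w_m}$ with $\sum w_i=w$, whose entries are linear combinations of composites of permutations and multiplications of factors. A \textit{tensor space} is the kernel of an elementary map. A \textit{tensor map} is a map between tensor spaces that is, for every $B$, the restriction of one fixed elementary map.
\end{definition}

Since the characteristic is zero, symmetric and exterior powers are subspaces of tensor powers. So $R_p$, $V$, $T_q$, $S_{p,q}$ and $\J_{p,q}$ are tensor spaces, as are their tensor products, and the multiplication maps among them are tensor maps.

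Permutations and multiplications define $\OO_{Y_w}$-linear maps of the sheaves $\mathscr B$, and taking sections preserves kernels. Hence every tensor space has an associated coherent sheaf on $Y_w$ for which the analogue of \eqref{sections} holds, and tensor maps give maps of these sheaves.

We also use a \textit{marked} variant, in which the first factor is $B_{p+w_0}$. Here $w_0\ge0$ is fixed and $p\ge1$ varies. In this case we use the finite map
$$Z^{m+1}\to Z\times Y_w,\qquad(z_0,\dots,z_m)\mapsto\Big(z_0,\sum_{i\ge0}w_iz_i\Big),$$
the open sets $U\times U_w$, and the line bundles $L^p\boxtimes L_{(w)}$. The sheaves depend on neither $L$ nor $p$.

\begin{lemma}\label{fujita}
Fix an exact sequence $\mathscr F'\to\mathscr F\to\mathscr F''$ of coherent sheaves on $Y_w$. For $L\gg0$, their twists by $L_{(w)}$ have no higher cohomology, and the sequence of global sections is exact. The same holds on $Z\times Y_w$ for the twists by $L^p\boxtimes L_{(w)}$, simultaneously for all $p\ge1$.

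In particular, a finite complex of tensor maps, marked or not, that is exact for $B(A)$ for every affine open set $\Spec A\subset Z$ is exact for $B(Z,L)$ when $L\gg0$.
\end{lemma}

\begin{proof}
Fujita's theorem \cite{Fujita} concerns a coherent sheaf $\mathscr F$ and an ample line bundle $M$ on a projective scheme. It states that, for $j$ large, $H^i(\mathscr F\otimes M^j\otimes N)=0$ for all $i>0$ and all nef line bundles $N$. Apply it to the three sheaves and to the kernels and images of the two maps. Take $M=(L_1)_{(w)}$, or $M=L_1\boxtimes(L_1)_{(w)}$ in the marked case, with $L_1$ ample on $Z$.
\end{proof}

From now on $B=B(Z,L)$, unless stated otherwise.

\begin{proposition}\label{bounded}
There is a very ample line bundle $H$ with the following property. Fix integers $p_0$ and $q_0$, and let $L\gg0$.
\begin{enumerate}[(a)]
\item $L$ is very ample and $R/I=B$. Thus $I$ is the saturated ideal of $Z$.
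\item $\J_{p,q}=\LL_{p,q}+R_p\Q_q$ for $p\le p_0$ and $q\le q_0$.
\item For $2\le q\le q_0$, the local maps $\varepsilon$ give a surjection $\Q_q\to H^0(Z,\E_q\otimes L^{2q})$. Its kernel is $T_1\Q_{q-1}$ if $q\ge3$. If $q=2$, its kernel is the span $\PP$ of the relations $\Pl_{s,s'}(a_1,\dots,a_4)$ with $s,s'\in H^0(H)$ and $a_j\in H^0(L\otimes H^{-1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) This is classical (see \cite{Mumford,SS}), and we include the argument. The complexes
$$W\otimes W\to B_2\to0,\qquad B_p\otimes\textstyle\bigwedge^2W\to B_{p+1}\otimes W\to B_{p+2}\to0\quad(p\ge1)$$
are exact for $B(A)$, because the elements $ca\otimes1-c\otimes a$ span the kernel of $A\otimes A\to A$. By Lemma \ref{fujita} they are exact for $B(Z,L)$. Induction on the degree gives $R/I=B$. An ample line bundle whose section ring is generated in degree one is very ample.

(b) For $p,q\ge1$, the tensor map $(S_{p-1,q-1}\otimes\J_{1,1})\oplus(R_p\otimes\Q_q)\to\J_{p,q}$ is surjective for every $B(A)$, by Corollary \ref{local}(a). Apply Lemma \ref{fujita}.

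(c) Put $w=2q$, and let $\mathscr Q_q$ be the sheaf on $Y_w$ attached to $\Q_q$. Let $\Delta:Z\to Y_w$ be the map $z\mapsto wz$, so that $\Delta^*L_{(w)}=L^w$.

The ring of $U_w$ is spanned by the tensors $u^{\otimes w}$ with $u\in A$. Such a tensor acts on $\mathscr Q_q(U_w)$ through the endomorphism $\tau\mapsto u\tau$ of $B(A)$. By Lemma \ref{functor}(c),
$$\varepsilon(u^{\otimes w}Q)=u^w\varepsilon(Q).$$
So the maps $\varepsilon$ are linear over the rings of the sets $U_w$. By functoriality they glue to a map $\mathscr Q_q\to\Delta_*\E_q$, and this map is surjective by Corollary \ref{local}(b). For $q\ge3$, its kernel is the image of the sheaf attached to $T_1\otimes\Q_{q-1}$, and Lemma \ref{fujita} applies.

Now let $q=2$, and let $\mathscr K$ be the kernel. Let $H$ be any line bundle and $s,s'\in H^0(H)$. The multilinear map $\Pl_{s,s'}$ is built from permutations and from multiplication of the four factors by $s$ or $s'$. So it is induced by a map of sheaves
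$$\mathscr B_{1,1,1,1}\otimes H_{(4)}^{-1}\longrightarrow\mathscr Q_2,$$
whose image lies in $\mathscr K$ by Corollary \ref{local}(c).

Fix a very ample $H_0$. Cover $Y_4$ by finitely many sets $U_4$, where $U=\Spec A$ is the nonvanishing locus of a section $s_0$ of $H_0$. Each module $\mathscr K(U_4)$ is generated by finitely many relations $\Pl_{1,g}(1,a,b,c)$. For $m$ large, each of the finitely many functions $g$ that occur has the form $s'/s_0^m$ with $s'\in H^0(H_0^m)$. Take $H=H_0^m$. Then the maps attached to the finitely many pairs $(s_0^m,s')$ together surject onto $\mathscr K$, and Lemma \ref{fujita} completes the proof.
\end{proof}

\begin{notation}
Let $\rr_{p,q}=(I^q)_{p+2q}$ and $G_{p,q}=(I^q/I^{q+1})_{p+2q}$. When $I$ is the ideal of $Z$, let $\G_q$ be the sheaf on $Z$ associated to the graded $B$-module $G_{*,q}$.
\end{notation}

\begin{proposition}\label{grbounded}
Fix $q\ge0$. For $L\gg0$ and all $p\ge2$, the map $G_{p,q}\to H^0(Z,\G_q\otimes L^p)$ is bijective, and $H^i(Z,\G_q\otimes L^p)=0$ for $i>0$.
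\end{proposition}

\begin{proof}
Put $w=2q+1$. For any $B$ and any $p\ge2$, consider
$$C_p=\coker(B_{p-1}\otimes\J_{1,q}\longrightarrow B_p\otimes T_q).$$
This is the cokernel of a marked tensor map. Let $\mathscr C$ be the corresponding cokernel sheaf on $Z\times Y_w$. By Lemma \ref{fujita}, for $L\gg0$ and $p\ge2$ the sheaf $\mathscr C\otimes(L^{p-1}\boxtimes L_{(w)})$ has space of sections $C_p$ and has no higher cohomology.

Since this vanishing holds for all large $p$, the sheaf $\mathscr C\otimes(L^{-1}\boxtimes L_{(w)})$ has no higher direct images on $Z$. Let $\mathcal C$ be its direct image. Then, compatibly with multiplication by $B$,
$$H^0(Z,\mathcal C\otimes L^p)=C_p,\qquad H^i(Z,\mathcal C\otimes L^p)=0\qquad(i>0,\ p\ge2).$$

When $R/I=B$, we have $G_{p,q}=\coker(\J_{p,q}\to B_p\otimes T_q)$. So there is a surjection $C_p\to G_{p,q}$, functorial in $B$. For $B(A)$ it is bijective, because $\J_{p,q}=R_{p-1}\J_{1,q}$ by Corollary \ref{local}(a).

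Now take an element of its kernel for $B(Z,L)$. This element restricts to zero on $U\times U_w$ whenever $L$ is trivial on the affine open set $U$. These sets cover $Z\times Y_w$, so the element is zero. Thus $C_p=G_{p,q}$ for all $p\ge2$, and hence $\mathcal C\cong\G_q$.
\end{proof}

\section{The Main Result}\label{mainsec}

It remains to remove the bounds on $p$ and $q$. With $\rho$ as in Lemma \ref{rho}, put
$$p_0=n+2,\qquad q_0=\max\{n+\rho+3,\ \rt(Z)+1\}.$$
These numbers depend only on $Z$. We choose $L\gg0$ so that Proposition \ref{bounded} holds for them and Proposition \ref{grbounded} holds for all $q\le q_0$. The proof of Theorem \ref{main} requires no further positivity.

\begin{proposition}\label{grall}
Let $p\ge2$. The conclusions of Proposition \ref{grbounded} hold for all $q\ge0$, and
$$\Tor_i^T(G_{p,*},k)_q=0\qquad\text{for }q>i+n+\rho.$$
\end{proposition}

\begin{proof}
Let $\mathcal K^q$ be the Koszul complex of sheaves on $Z$ that has $\bigwedge^iV\otimes\G_{q-i}\otimes L^p$ in homological degree $i$. On a standard affine chart it is the degree $q$ strand of a Koszul complex as in Lemma \ref{rho}. So its homology sheaves vanish for $i<q-\rho$. As $\dim Z=n$, its hypercohomology satisfies
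\begin{equation}\label{hyper}
\mathbb H^a(Z,\mathcal K^q)=0\qquad\text{for }a>n+\rho-q.
\end{equation}

We show by induction on $q$ that $\G_q\otimes L^p$ has no higher cohomology. This is known for $q\le q_0$. If $q>q_0$, the terms of $\mathcal K^q$ with $i\ge1$ have no higher cohomology by induction. Hence $H^a(\G_q\otimes L^p)\cong\mathbb H^a(\mathcal K^q)$ for $a\ge1$, and this vanishes by \eqref{hyper}.

Let $M=\bigoplus_qH^0(\G_q\otimes L^p)$, a graded $T$-module. By the vanishing just proved, $\Tor_i^T(M,k)_q=\mathbb H^{-i}(\mathcal K^q)$, which is zero for $q>i+n+\rho$. So the generators and the relations of $M$ have degree at most $q_0$.

The map $G_{p,*}\to M$ is bijective in degrees at most $q_0$, and therefore it is surjective. Since $G_{p,*}$ is generated in degree zero, the kernel is generated in degrees at most $q_0$, and therefore it is zero.
\end{proof}

\begin{corollary}\label{xbound}
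Let $\m=R_+$ and $q\ge1$. Then $H^i_\m(R/I^q)_w=0$ for all $i$ and all $w\ge2q$. The $R$-module $\J_{*,q}$ is generated in degrees $p\le p_0$.
\end{corollary}

\begin{proof}
By Proposition \ref{grall}, all local cohomology of $I^j/I^{j+1}$ vanishes in degrees at least $2j+2$. Filtering $R/I^q$ by the powers of $I$ gives the first claim. As $\dim R/I^q=n+1$, it follows that $\reg R/I^q\le2q+n$. So the syzygies of $I^q$ are generated in degrees at most $2q+n+2$.
\end{proof}

We can now prove Theorem \ref{intro}.

\begin{theorem}\label{main}
Let $H$ and $\PP$ be as in Proposition \ref{bounded}. For $L\gg0$, the ideal $I$ of $Z$ is generated by quadrics and is linearly presented, and
$$\J=\LL+\Q S.$$
Moreover, $\Q_2/\PP\cong H^0(Z,\E_2\otimes L^4)$, and $\Q_q/T_1\Q_{q-1}\cong H^0(Z,\E_q\otimes L^{2q})$ for all $q\ge3$.
\end{theorem}

\begin{proof}
By Proposition \ref{bounded}(a), the ideal of $Z$ is $I=VR$. Proposition \ref{bounded}(b) and Corollary \ref{xbound} give
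\begin{equation}\label{fiber}
\J_{*,q}=\LL_{*,q}+R\Q_q\qquad\text{for }q\le q_0.
\end{equation}
As $\Q_1=0$, the case $q=1$ says that $I$ is linearly presented. The asserted isomorphisms hold for $q\le q_0$ by Proposition \ref{bounded}(c), and $\E_q=0$ for $q\ge q_0$. It therefore suffices to show that
$$N_{p,q}:=\J_{p,q}/T_1\J_{p,q-1}=\Tor_1^T(\rr_{p,*},k)_q$$
vanishes for all $p\ge0$ and all $q\ge q_0$.

Since $\E_{q_0}=0$ and $q_0\ge3$, we have $\Q_{q_0}=T_1\Q_{q_0-1}$. By \eqref{fiber}, $N_{p,q_0}=0$ for every $p$.

The inclusions $I^{q+1}\subset I^q$ give an exact sequence of graded $T$-modules
$$0\longrightarrow\bigoplus_{q\ge0}\rr_{p,q+1}\longrightarrow\rr_{p+2,*}\longrightarrow G_{p+2,*}\longrightarrow0.$$
Let $q\ge2$. The Koszul complex shows that $\Tor_1^T(-,k)_q$ of the first module is $N_{p,q+1}$. So we obtain an exact sequence
$$\Tor_2^T(G_{p+2,*},k)_q\longrightarrow N_{p,q+1}\longrightarrow N_{p+2,q}.$$
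For $q\ge q_0$ the term on the left vanishes by Proposition \ref{grall}. Induction on $q$, for all $p$ at once, shows that $N_{p,q}=0$ for $q\ge q_0$.
\end{proof}

\begin{corollary}\label{mingens}
For $L\gg0$, a minimal generating set of $\J$ consists of a basis of the linear syzygies, a basis of $\PP$, and lifts to $\Q_q$ of bases of $H^0(Z,\E_q\otimes L^{2q})$ for $2\le q\le\rt(Z)$. In particular:
\begin{enumerate}[(a)]
\item $\J=\LL+\PP S$ if and only if $Z$ is locally defined by ideals of linear type.
\item If $n\ge1$, then $\rt(I)=\max\{2,\rt(Z)\}$.
\item If $q\ge3$ and $\E_q$ has finite support, then $\J$ has exactly $\sum_z\dim_k\E_{q,z}$ minimal generators of degree $q$ in $T$.
\end{enumerate}
\end{corollary}

\begin{proof}
The elements of bidegree $(1,1)$ do not contribute to $\Q$, and $\J_{0,1}=\J_{1,0}=0$. So the first assertion and (c) follow from Theorem \ref{main}.

A nonzero coherent sheaf on $Z$ or on $Y_4$ has nonzero sections after twisting by $L^{2q}$ or by $L_{(4)}$, once $L\gg0$. Applying this to the finitely many nonzero sheaves $\E_q$ gives (a). For (b), it remains to see that $\mathscr Q_2\ne0$. If $n\ge1$, some affine open set carries a function $g$ that is transcendental over $k$. Then $\Pl_{1,g}(1,g,g^2,g^3)\ne0$, because the six minors involved are linearly independent.
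\end{proof}

\subsection{Height Three Gorenstein Singularities}

Theorem \ref{main} turns each known local computation into a global one. We illustrate this with the ideals studied in \cite{Morey,KPU,Weaver}.

\begin{example}
Let $J\subset P=k[y_1,\dots,y_d]$ be a height three Gorenstein ideal, with a minimal alternating presentation matrix $\varphi$ of linear forms. Assume that $J$ satisfies $G_d$, that is, $\mu(J_{\mathfrak p})\le\dim P_{\mathfrak p}$ for all primes $\mathfrak p\supset J$ of height less than $d$. Write $B(\varphi)$ for the Jacobian dual. Suppose that $Z$ is locally defined by ideals of linear type away from $s$ points, and that a neighborhood of each of these points is isomorphic to a neighborhood of the vertex of $\Spec P/J$. The projective closure of $\Spec P/J$ is an example with $s=1$.

Suppose first that $\mu(J)=d+1$, so that $d\ge4$ is even. By \cite{Morey}, $\A(J)$ is generated by the greatest common divisor of the maximal minors of $B(\varphi)$, which has degree $d-1$. This element is annihilated by $(y_1,\dots,y_d)$; see \cite{Weaver}, with a linear hypersurface. Hence $\E_{d-1}$ has length $s$, and all other $\E_q$ vanish. For $L\gg0$, the ideal $\J$ is minimally generated by linear syzygies, Pl\"ucker quadrics, and exactly $s$ forms of degree $d-1$ in $T$.

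Suppose instead that $d$ is odd and $\mu(J)>d$. By \cite{KPU}, $\A(J)$ is generated by the $d\times d$ minors of $B(\varphi)$, and by Cramer's rule these are annihilated by $(y_1,\dots,y_d)$. In this case the remaining equations are exactly $s\cdot\mu(I_d(B(\varphi)))$ forms of degree $d$.
\end{example}

\begin{remark}
Every finitely generated $k$-algebra is the ring of an affine open set of some projective scheme. So the Rees equations of any ideal in a polynomial ring arise, by dehomogenization, from the algebraic relations among the generators of a linearly presented ideal of quadrics that is of fiber type. The higher equations in Theorem \ref{main} occur in arbitrarily large degree already when $\dim Z=0$. For instance, the ideal $(y_1^m,\,y_1y_2^{m-1},\,y_2^m)$ requires the equation $T_2^m-T_1T_3^{m-1}$.
\end{remark}

\subsection{Normality}

We close with a second property of the Rees algebra that can be read from the singularities.

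\begin{corollary}
For $L\gg0$, the Rees algebra $\rr(I)$ is normal if and only if all powers of the ideal sheaf of $Z$ are integrally closed. In that case the special fiber ring $T/\Q$ is normal as well.
\end{corollary}

\begin{proof}
The ring $\rr(I)$ is normal if and only if every $I^q$ is integrally closed, and this condition localizes. Conversely, if the sheaf associated to $I^q$ is integrally closed, then so is the saturation $I^q:\m^\infty$. By Corollary \ref{xbound},
$$I^q=(I^q:\m^\infty)\cap\m^{2q},$$
which is an intersection of integrally closed ideals. Finally, $T/\Q=\rr_{0,*}$ is a direct summand of $\rr(I)$.
\end{proof}

\end{document}
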